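\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\operatorname{Id}_d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\kls}{C_{\mathrm{kls}}}

\title{A pathwise proof of the contraction theorem for the Brownian transport map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikulincer and Shenfeld proved that the endpoint of the F\"ollmer process is a Lipschitz function on Wiener space, with a dimension-free constant, when the target measure is strongly log-concave, semi-log-concave with bounded support, or a Gaussian mixture. We give a short proof, with the same constants, which uses no Malliavin calculus. We compare the solutions driven by two fixed paths, after rescaling them so that the drift cannot pull them apart. The Lipschitz constant is then the $L^2$ norm of the scaling factor.

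The same inequality bounds the derivative of the map by the supremum of the covariance process of stochastic localization. This recovers their moment bound for isotropic log-concave measures, with a better dependence on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz image of a Gaussian measure inherits the Gaussian Poincar\'e, log-Sobolev, and isoperimetric inequalities. The model result is due to Caffarelli \cite{Caf}: the Brenier map from the standard Gaussian measure $\gamma_d$ onto any more log-concave measure is $1$-Lipschitz. Since these inequalities do not depend on the dimension of the source, the source may just as well be the Wiener measure $\gamma$.

Mikulincer and Shenfeld \cite{MS} exploited this freedom as follows. Given a probability measure $p=f\gamma_d$ on $\R^d$, the F\"ollmer process \cite{Fol} solves
\begin{equation}\label{eq:sde}
dX_t=v(t,X_t)\,dt+dB_t,\qquad X_0=0,\qquad v(t,x):=\nabla\log P_{1-t}f(x),
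\end{equation}
where $(P_t)$ is the heat semigroup and $(B_t)_{t\in[0,1]}$ is a Brownian motion. Its endpoint $X_1$ has law $p$. As a function of the Brownian path, $X_1$ is called the \emph{Brownian transport map}. The purpose of this paper is to give a simpler proof of its contraction properties.

\subsection{Almost-sure contraction}
We call $p$ \emph{$\kappa$-log-concave} if it has a density $e^{-V(y)-\kappa|y|^2/2}$ with $V:\R^d\to\R\cup\{+\infty\}$ convex. The smoothness assumed in \cite{MS} will not be needed. Contractions are understood with respect to the Cameron--Martin norm; see section \ref{sec:prelim}. The following is the main theorem of \cite{MS}, with the sharpened constants of the revised arXiv version.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Let $p$ be $\kappa$-log-concave, where $\kappa\in\R$, and put $S:=\diam(\supp p)$. The Brownian transport map onto $p$ is an almost-sure contraction with constant $C$, where
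\begin{enumerate}[(i)]
\item $C^2=1/\kappa$ if $\kappa S^2\ge4$;
\item $C^2=\frac18\big(e^{2-\kappa S^2/2}+1\big)S^2$ if $\kappa S^2<4$.
\end{enumerate}
\end{theorem}

When $\kappa\le0$ and $S=\infty$ the constant is infinite and nothing is claimed. The companion result concerns Gaussian mixtures.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:mix}
Let $p=\gamma_d\star\nu$, where $\nu$ is a probability measure with $R:=\diam(\supp\nu)<\infty$. The same conclusion holds with $C^2=2(e^{R^2/2}-1)/R^2$, read as $1$ when $R=0$.
\end{theorem}

The proof in \cite{MS}, which is the only one we know of, passes through the Malliavin derivative. It shows that $X_t$ is differentiable for $t<1$, compares the linear equation for the derivative with a Bernoulli equation, and evaluates the resulting iterated integrals separately in three ranges of $(\kappa,S)$. The bound is carried to $t=1$ by the entropy formula for the drift, weak compactness, and the Banach--Steinhaus theorem. A converse to Rademacher's theorem on Wiener space then produces a Lipschitz version of $X_1$.

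We keep the two classical covariance bounds on which that proof rests, and dispense with all of the steps just listed. The noise in \eqref{eq:sde} is additive, so the difference of the solutions driven by $\omega$ and by $\omega+h$ obeys an ordinary differential equation. In the time variable $s=t/(1-t)$, and after multiplication by $1+s$, it reads
\[
\dot\delta_s=M_s\delta_s+g_s,\qquad \|g\|_{L^2(0,\infty)}=|h|_{H^1},
\]
where $M_s$ is an average of covariance matrices. If a weight $k_s$ decays at a rate which dominates $M_s$, then $|k_s\delta_s|$ can grow only through the term $k_sg_s$. With the normalization $sk_s\to1$, the Lipschitz constant is therefore at most $\|k\|_{L^2(0,\infty)}$. One weight, an exponential joined to a hyperbola, gives all the cases of Theorem \ref{thm:main}. The exponential alone gives Theorem \ref{thm:mix}.

The change of time is the known passage from the F\"ollmer process to Eldan's stochastic localization \cite{Eld}; see \cite[section 4]{KP}. It appears in \cite[section 4]{MS}, but is not used there for Theorem \ref{thm:main}. The closest precedent for our argument is the parallel coupling of Klartag and Lehec \cite{KLthin}. They solve the localization equation path by path, and use that, for log-concave measures, the distance between two solutions with the same noise is nonincreasing once divided by $s$. We perturb the noise instead of the starting point, and replace $1/s$ by a square-integrable weight. Integrating Hessian bounds along a flow is also the method used for the heat flow map \cite{KM,MSheat}. That map, like the Brenier map treated recently in \cite{Gwo}, is different from the one considered here.

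\subsection{Log-concave measures}
Our inequality only involves the covariances met between the two trajectories. It therefore also applies when the covariances are small merely with high probability. Let $\kls=\kls(d)\ge1$ be the supremum of the Poincar\'e constants of isotropic log-concave measures on $\R^d$, and let $\D$ denote the Malliavin derivative.

\begin{theorem}\label{thm:kls}
Let $p$ be isotropic, log-concave, and compactly supported. For all integers $m\ge1$ and all $t\in[0,1]$,
\[
\EE_\gamma\big[|\D X_t|_{\op}^{2m}\big]\le\big(300\,\kls\,(m+\log d)\big)^m.
\]
\end{theorem}

For $d\ge2$, Klartag \cite{Kla} proved that $\kls\le a\log d$ with $a$ universal. As $m+\log d\le3m\log d$ and $m^m\le e^mm!$, the right-hand side is at most $(900ea)^m\,m!\,(\log d)^{2m}$. This implies the bound $\zeta^m(2m+1)!(\log d)^{12m}$, with $\zeta$ universal, which is derived from the same input in \cite[Theorems 1.4 and 4.2]{MS}. The recent proofs of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BK,BKL} and the work of Song and Zhang discussed there) allow one to replace $\kls$ by a universal constant.

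\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:as} proves Theorems \ref{thm:main} and \ref{thm:mix}; its only external inputs are Pr\'ekopa's theorem and, at the endpoint, It\^o's formula and the Cameron--Martin--Girsanov theorem. Section \ref{sec:lc} proves Theorem \ref{thm:kls}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Wiener space}
Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$, equipped with the Wiener measure $\gamma$ and the natural filtration $(\mathcal F_t)$. The Cameron--Martin space $H^1$ consists of the absolutely continuous $h\in\Omega$ with $|h|_{H^1}^2:=\int_0^1|\dot h_t|^2dt<\infty$. By the Cameron--Martin theorem, translation by any $h\in H^1$ preserves $\gamma$-null sets.

A measurable $T:\Omega\to\R^d$ is an \emph{almost-sure contraction with constant $C$} if, for $\gamma$-a.e.\ $\omega$,
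\begin{equation}\label{eq:contr}
|T(\omega+h)-T(\omega)|\le C|h|_{H^1}\qquad\text{for all }h\in H^1.
\end{equation}
Rademacher's theorem on Wiener space (\cite{ES}, \cite[Theorem 5.11.2]{Bog}) says that such a map is Malliavin differentiable and that, for each $h\in H^1$,
\begin{equation}\label{eq:rad}
\D T(\omega)[\dot h]=\lim_{\varepsilon\to0}\frac{T(\omega+\varepsilon h)-T(\omega)}{\varepsilon}\qquad\gamma\text{-a.e.}
\end{equation}
Letting $h$ run over a countable dense set gives $|\D T|_{\op}\le C$ a.e., where the norm is that of operators from $L^2([0,1];\R^d)$ to $\R^d$. We use this only to express our results in terms of $\D$. It plays no part in the proofs of Theorems \ref{thm:main} and \ref{thm:mix}.

\subsection*{Tilted measures and the F\"ollmer drift}
Every measure considered below has a finite Laplace transform on all of $\R^d$. For $s\ge0$ and $\theta\in\R^d$ set
\[
\Lambda_s(\theta):=\log\int e^{\langle\theta,y\rangle-s|y|^2/2}\,dp(y),\qquad
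dp_{s,\theta}(y):=e^{\langle\theta,y\rangle-s|y|^2/2-\Lambda_s(\theta)}\,dp(y).
\]
The first three derivatives of $\Lambda_s$ at $\theta$ are the mean, the covariance, and the third centered moment of $p_{s,\theta}$. They are jointly continuous in $(s,\theta)$. We write $\Lambda^\nu$ when $p$ is replaced by $\nu$.

Whenever $t\in[0,1)$ and $s\in[0,\infty)$ appear together, they are related by
\[
1+s=\frac1{1-t},\qquad dt=\frac{ds}{(1+s)^2}.
\]
By the formula for the heat kernel,
\[
P_{1-t}f(x)=(1+s)^{d/2}\int e^{\frac12|y|^2-\frac{1+s}2|y-x|^2}dp(y)
=(1+s)^{d/2}\,e^{\Lambda_s((1+s)x)-\frac{1+s}2|x|^2},
\]
and hence
\begin{equation}\label{eq:drift}
v(t,x)=(1+s)\big[\nabla\Lambda_s((1+s)x)-x\big].
\end{equation}
If $p=\gamma_d\star\nu$, then $f(x)=\int e^{\langle x,z\rangle-|z|^2/2}d\nu(z)$. Since $P_{1-t}$ multiplies $e^{\langle\cdot,z\rangle}$ by $e^{(1-t)|z|^2/2}$, in this case we also have
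\begin{equation}\label{eq:driftmix}
v(t,x)=\nabla\Lambda^\nu_t(x),\qquad t\in[0,1].
\end{equation}

\section{Almost-sure contraction}\label{sec:as}

We prove Theorems \ref{thm:main} and \ref{thm:mix} in the following form, which includes the existence of the map and contains \cite[Theorem 3.1]{MS}.

\begin{theorem}\label{thm:full}
Let $p$ and $C$ be as in Theorem \ref{thm:main}, with $\kappa>0$ or $S<\infty$, or as in Theorem \ref{thm:mix}. Then \eqref{eq:sde} has a unique strong solution on $[0,1]$, and $X_1\sim p$. Moreover, $X_1$ has a Borel version which satisfies \eqref{eq:contr} for every $\omega\in\Omega$. In particular, $|\D X_1|_{\op}\le C$ $\gamma$-a.e.
\end{theorem}

Sections \ref{sub:cov} and \ref{sub:compare} contain the estimate, and are deterministic. Probability enters in section \ref{sub:end}, to show that $X_t$ has a limit as $t\uparrow1$ and to identify its law.

\subsection{Covariance estimates}\label{sub:cov}
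The two bounds we need are those of Popoviciu and of Brascamp and Lieb \cite{BL}, as in \cite[Lemma 3.4]{MS}.

\begin{lemma}\label{lem:cov}
If $\supp p$ has diameter $S<\infty$, then $0\preceq\nabla^2\Lambda_s\preceq\frac{S^2}4\Id$. If $p$ is $\kappa$-log-concave and $\kappa+s>0$, then $0\preceq\nabla^2\Lambda_s\preceq\frac1{\kappa+s}\Id$.
\end{lemma}

\begin{proof}
For a unit vector $u$, the values of $\langle u,y\rangle$ on $\supp p$ lie within $S/2$ of a constant. Its variance under $p_{s,\theta}$ is thus at most $S^2/4$. For the second claim put $\lambda=\kappa+s$ and write
\[
e^{\Lambda_s(\theta)-|\theta|^2/(2\lambda)}=\int e^{-V(y)-\frac\lambda2|y-\theta/\lambda|^2}\,dy.
\]
The integrand is log-concave in $(\theta,y)$, and marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}. So $\Lambda_s(\theta)-|\theta|^2/(2\lambda)$ is concave.
\end{proof}

In the setting of Theorem \ref{thm:full}, Lemma \ref{lem:cov} together with \eqref{eq:drift} or \eqref{eq:driftmix} shows that the continuous function $v$ is Lipschitz in $x$, uniformly on compact subintervals of $[0,1)$. By Picard iteration, for \emph{every} $\omega\in\Omega$ the equation
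\begin{equation}\label{eq:ode}
X_t(\omega)=\omega_t+\int_0^tv(r,X_r(\omega))\,dr,\qquad t\in[0,1),
\end{equation}
has a unique continuous solution, and $X_t$ is a Borel function of $\omega|_{[0,t]}$. This is the unique strong solution of \eqref{eq:sde} on $[0,1)$.

\subsection{Comparison of two trajectories}\label{sub:compare}
We use Gr\"onwall's inequality in the following form.

\begin{lemma}\label{lem:weight}
Let $\delta:[0,T]\to\R^d$ be absolutely continuous, with $\delta_0=0$ and $\dot\delta=M\delta+g$ a.e., where $g\in L^2$ and the matrices $M$ are symmetric. If $k$ is a positive $C^1$ function and $M\preceq-(\dot k/k)\Id$ on $[0,T]$, then
\[
k_T|\delta_T|\le\|k\|_{L^2(0,T)}\|g\|_{L^2(0,T)}.
\]
\end{lemma}

\begin{proof}
The function $z=k\delta$ satisfies $\dot z=(M+(\dot k/k)\Id)z+kg$, so $\langle z,\dot z\rangle\le k|g||z|$. Hence $\sqrt{\varepsilon+|z|^2}$ has derivative at most $k|g|$. Integrate, let $\varepsilon\downarrow0$, and apply the Cauchy--Schwarz inequality.
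\end{proof}

Let $p$ be $\kappa$-log-concave, with $\kappa>0$ or $S<\infty$. Fix $\omega\in\Omega$ and $h\in H^1$, and set
\[
\Delta_t:=X_t(\omega+h)-X_t(\omega),\qquad\theta_s:=(1+s)X_t(\omega),\qquad\delta_s:=(1+s)\Delta_t.
\]
When we subtract the two instances of \eqref{eq:ode}, the term $\omega_t$ cancels, so $\Delta$ is locally absolutely continuous. By \eqref{eq:drift},
\[
\frac{d\Delta_t}{dt}=(1+s)\big[\nabla\Lambda_s(\theta_s+\delta_s)-\nabla\Lambda_s(\theta_s)-\Delta_t\big]+\dot h_t.
\]
Since $\frac{d\delta_s}{ds}=\Delta_t+\frac1{1+s}\frac{d\Delta_t}{dt}$, this says that
\begin{equation}\label{eq:diff}
\dot\delta_s=M_s\delta_s+g_s,\qquad
M_s:=\int_0^1\nabla^2\Lambda_s(\theta_s+r\delta_s)\,dr,\qquad
g_s:=\frac{\dot h_t}{1+s}.
\end{equation}
Note that $\int_0^\infty|g_s|^2ds=|h|_{H^1}^2$.

Given $b>0$ with $\kappa b\le1$, put $s_0:=1/b-\kappa\ge0$ and define
\begin{equation}\label{eq:k}
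k_s:=\begin{cases}b\,e^{b(s_0-s)},&0\le s\le s_0,\\[2pt] 1/(\kappa+s),&s\ge s_0.\end{cases}
\end{equation}
Both pieces have value $b$ and slope $-b^2$ at $s_0$, so $k$ is $C^1$. Further, $(1+s)k_s\to1$ as $s\to\infty$, and
\begin{equation}\label{eq:L}
L(b)^2:=\int_0^\infty k_s^2\,ds=\frac b2\big(e^{2bs_0}-1\big)+b=\frac b2\big(e^{2-2\kappa b}+1\big).
\end{equation}

\begin{proposition}\label{prop:key}
If $M_s\preceq b\Id$ for $0\le s<s_0$, then, for all $t\in[0,1)$,
\[
(1+s)k_s\,|X_t(\omega+h)-X_t(\omega)|\le L(b)\,|h|_{H^1}.
\]
\end{proposition}

\begin{proof}
The rate $-\dot k_s/k_s$ equals $b$ for $s<s_0$, and $1/(\kappa+s)$ for $s\ge s_0$. It dominates $M_s$ by assumption in the first range, and by Lemma \ref{lem:cov} in the second. Apply Lemma \ref{lem:weight} to \eqref{eq:diff}.
\end{proof}

\subsection{The endpoint of the F\"ollmer process}\label{sub:end}
The next fact goes back to F\"ollmer \cite{Fol}. We include a proof so as to be self-contained.

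\begin{lemma}\label{lem:end}
In the setting of Theorem \ref{thm:full}, $\int_0^1|v(t,X_t)|\,dt<\infty$ $\gamma$-a.e., and $\lim_{t\uparrow1}X_t$ has law $p$.
\end{lemma}

\begin{proof}
Let $d\mu(\omega):=f(\omega_1)\,d\gamma(\omega)$, so that $\omega_1\sim p$ under $\mu$. For $t<1$ the density of $\mu$ on $\mathcal F_t$ is $N_t=P_{1-t}f(\omega_t)>0$, and It\^o's formula gives $dN_t=N_t\langle v(t,\omega_t),d\omega_t\rangle$. By Girsanov's theorem, $\omega_t-\int_0^tv(r,\omega_r)\,dr$ is a $\mu$-Brownian motion on $[0,1)$. By uniqueness, the solution of \eqref{eq:ode} driven by this Brownian motion is $\omega$ itself. So $(X_t)_{t<1}$ has under $\gamma$ the law that $(\omega_t)_{t<1}$ has under $\mu$. In particular it converges a.e., to a limit with law $p$.

Differentiating the heat kernel gives $v(t,\omega_t)=\EE_\mu[\omega_1-\omega_t\mid\mathcal F_t]/(1-t)$. The bridge $\omega_t-t\omega_1$ is independent of $\omega_1$ under $\gamma$, so it keeps its law under $\mu$. Therefore
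\[
\EE_\gamma|v(t,X_t)|\le\EE_\mu\Big|\omega_1-\frac{\omega_t-t\omega_1}{1-t}\Big|\le\int|y|\,dp(y)+\sqrt{\frac d{1-t}},
\]
which is integrable over $[0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}
By Lemma \ref{lem:end}, the solution extends continuously to $t=1$ a.e., the equation still holds there, and $X_1\sim p$. Uniqueness on $[0,1]$ follows from uniqueness on $[0,1)$. We claim that, for all $\omega\in\Omega$ and $h\in H^1$,
\begin{equation}\label{eq:limsup}
\limsup_{t\uparrow1}|X_t(\omega+h)-X_t(\omega)|\le C|h|_{H^1}.
\end{equation}
\begin{itemize}
\item For Theorem \ref{thm:main}(i), use Proposition \ref{prop:key} with $b=1/\kappa$. Its hypothesis is empty because $s_0=0$, and \eqref{eq:L} gives $L(b)^2=1/\kappa$.
\item For Theorem \ref{thm:main}(ii), use it with $b=S^2/4$. Its hypothesis holds by Lemma \ref{lem:cov}, and \eqref{eq:L} gives $L(b)^2=\frac18(e^{2-\kappa S^2/2}+1)S^2$.
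\item For Theorem \ref{thm:mix} no change of time is needed. By \eqref{eq:driftmix} and Lemma \ref{lem:cov}, applied to $\nu$, we have $\dot\Delta=M\Delta+\dot h$, where $M$ is an average of Hessians of $\Lambda^\nu_t$ and so $M\preceq\frac{R^2}4\Id$. Use Lemma \ref{lem:weight} with $k_t=e^{R^2(1-t)/4}$, for which $k_1=1$ and $\int_0^1k_t^2\,dt=2(e^{R^2/2}-1)/R^2$.
\end{itemize}

It remains to find one null set that serves all $h$. Let $E\subset H^1$ be countable and dense, and let $\Omega_*$ be the Borel set of those $\omega$ for which $X_t(\omega+h')$ converges, as $t\uparrow1$, for every $h'\in E$. By Lemma \ref{lem:end} and the Cameron--Martin theorem, $\gamma(\Omega_*)=1$. For $\omega\in\Omega_*$ and any $h\in H^1$, \eqref{eq:limsup} gives
\[
\limsup_{t,t'\uparrow1}|X_t(\omega+h)-X_{t'}(\omega+h)|\le2C\inf_{h'\in E}|h-h'|_{H^1}=0.
\]
Thus $X_t(\omega+h)$ converges for every $h\in H^1$, and $\Omega_*$ is invariant under translations by $H^1$. Set $X_1:=\lim_{t\uparrow1}X_t$ on $\Omega_*$ and $X_1:=0$ elsewhere. Then \eqref{eq:contr} holds on $\Omega_*$ by \eqref{eq:limsup}, and trivially on its complement. \qed

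\section{Contraction in expectation for log-concave measures}\label{sec:lc}

Throughout this section $p$ is isotropic, log-concave, and compactly supported, and $\kappa=0$. With $\theta_s=(1+s)X_t$ as before, define
\[
A_s:=\nabla^2\Lambda_s(\theta_s),\qquad b_*:=\sup_{s\ge0}|A_s|_{\op}.
\]
Then $A_0=\Id$, and Lemma \ref{lem:cov} gives $|A_s|_{\op}\le1/s$ and $1\le b_*\le S^2/4$. We first show that the random variable $b_*$ can take the place of $S^2/4$ in Theorem \ref{thm:main}, and then estimate its tail.

\begin{proposition}\label{prop:local}
For every $t\in[0,1]$ we have $|\D X_t|_{\op}^2\le\frac{e^2+1}2\,b_*$ $\gamma$-a.e.
\end{proposition}

\begin{proof}
When $\kappa=0$ and $b\ge1$, the weight \eqref{eq:k} satisfies $(1+s)k_s\ge1$ for all $s$. So, under the hypothesis of Proposition \ref{prop:key},
\begin{equation}\label{eq:allt}
|X_t(\omega+h)-X_t(\omega)|^2\le\tfrac{e^2+1}2\,b\,|h|_{H^1}^2\qquad\text{for all }t\in[0,1].
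\end{equation}
The choice $b=S^2/4$ is always allowed. Hence each $X_t$ is a contraction, and \eqref{eq:rad} applies to it.

Now fix $\omega$, $h$, and $b>b_*(\omega)$, and replace $h$ by $\varepsilon h$. By the bound just obtained, $\delta_s\to0$ uniformly on $[0,1/b]$ as $\varepsilon\to0$, and so $M_s\to A_s$ uniformly there. For small $\varepsilon$ the hypothesis of Proposition \ref{prop:key} therefore holds with this $b$, and so does \eqref{eq:allt}. Divide by $\varepsilon^2$, let $\varepsilon\to0$ and then $b\downarrow b_*(\omega)$, and use \eqref{eq:rad} for a countable dense set of $h$.
\end{proof}

The next estimate is not new. Bounds of this type originate in \cite{Eld}, and the proof by the trace of the exponential follows Klartag and Lehec \cite[section 7]{KLnotes}.

\begin{lemma}\label{lem:tail}
For $r\ge2$ we have $\gamma(b_*>r)\le d\,e^{-r/(64\kls)}$.
\end{lemma}

\begin{proof}
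By \eqref{eq:drift} and It\^o's formula, $d\theta_s=\nabla\Lambda_s(\theta_s)\,ds+dW_s$, where $W_s:=\int_0^t(1-u)^{-1}d\omega_u$ is a standard Brownian motion in the time $s$. From its definition, $\Lambda$ satisfies $\partial_s\Lambda+\frac12\Tr\nabla^2\Lambda+\frac12|\nabla\Lambda|^2=0$. Differentiating this twice in $\theta$, and applying It\^o's formula again, we get
\[
dA_s=\sum_{i=1}^dH_i\,dW^i_s-A_s^2\,ds,\qquad H_i:=\partial_i\nabla^2\Lambda_s(\theta_s)=\EE[\xi_i\,\xi\otimes\xi].
\]
Here $\xi$ is a sample from $p_{s,\theta_s}$ minus its mean, and $\EE$ and $\Var$ refer to $\xi$ only.

For a unit vector $u$ let $Q:=\EE[\langle\xi,u\rangle\,\xi\otimes\xi]$, so that $\sum_i|H_iu|^2=|Q|_{\HS}^2$. The law of $\xi$ is log-concave with covariance $A_s$. By a linear change of variables, its Poincar\'e constant is at most $\kls|A_s|_{\op}$. Hence
\[
|Q|_{\HS}^4=\big(\EE[\langle\xi,u\rangle\langle Q\xi,\xi\rangle]\big)^2
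\le|A_s|_{\op}\Var\langle Q\xi,\xi\rangle
\le4\kls|A_s|_{\op}^2\,\EE|Q\xi|^2
\le4\kls|A_s|_{\op}^3|Q|_{\HS}^2.
\]
It follows that $\sum_iH_i^2\preceq32\kls\Id$ up to the time $\tau:=\inf\{s:|A_s|_{\op}\ge2\}$.

Let $\Phi(A):=\Tr e^{\alpha A}$ with $\alpha>0$. For symmetric $A$ and $H$, the Golden--Thompson inequality \cite[section IX.3]{Bha} states that $\Phi(A+\varepsilon H)\le\Tr(e^{\alpha A}e^{\varepsilon\alpha H})$. Equality holds at $\varepsilon=0$, so comparing second derivatives there gives $\nabla^2\Phi(A)[H,H]\le\alpha^2\Tr(e^{\alpha A}H^2)$. Before time $\tau$, the drift of $\Phi(A_s)$ is thus at most
\[
-\alpha\Tr(e^{\alpha A_s}A_s^2)+\frac{\alpha^2}2\Tr\Big(e^{\alpha A_s}\sum_iH_i^2\Big)\le16\kls\alpha^2\,\Phi(A_s).
\]
So $e^{-16\kls\alpha^2s}\Phi(A_s)$, stopped at $\tau$, is a nonnegative supermartingale starting from $d\,e^\alpha$. Since $\Phi(A_\tau)\ge e^{2\alpha}$ when $\tau<\infty$,
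\[
\gamma(\tau\le1/r)\le d\exp\big(-\alpha+16\kls\alpha^2/r\big).
\]
Finally, if $b_*>r\ge2$, then $|A_s|_{\op}>r$ for some $s$, and $|A_s|_{\op}\le1/s$ forces $\tau\le s<1/r$. Take $\alpha=r/(32\kls)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kls}]
By Lemma \ref{lem:tail}, $b_*$ is stochastically dominated by $2+64\kls(\log d+Z)$, where $Z$ is a standard exponential variable. Since $\|Z\|_{L^m}=(m!)^{1/m}\le m$ and $\kls\ge1$, we get $\|b_*\|_{L^m(\gamma)}\le66\kls(m+\log d)$. The theorem follows from Proposition \ref{prop:local}, because $33(e^2+1)<300$.
\end{proof}

\end{document}
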